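\documentclass[prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Percolation on trees beyond the Brownian limit:\\
the cluster size distribution with error $O(1/L)$ in all three phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size distribution of the percolating cluster on a Bethe
lattice of $L$ generations with a proven error $O(1/L)$, uniformly for
occupation probabilities in any compact subset of $(0,1)$. In the subcritical
phase and throughout the critical window, we also obtain the probability of
each individual size. The method is an exact mapping of the lattice recursion
onto a Riccati flow. It leads to the Brownian excursion of Font-Clos and
Moloney with three explicit corrections: the drift is renormalized, the first
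path is lengthened logarithmically, and above the transition the slowest mode
is replaced by the Kesten-Stigum variable. Without these corrections, the error
is generically of order $L^{-1/2}$ below the transition, is exactly of order
$\ln L/L$ at the transition, and does not vanish above it.
\end{abstract}

\maketitle

\section{Introduction}

A scaling limit describes a lattice model that is large and almost critical.
It does not say how large or how nearly critical the model must be, nor what
should replace the limit elsewhere. Percolation on a tree is a natural place to
ask these questions. At the critical point, the size of the percolating cluster
converges to the Kolmogorov-Smirnov (KS) distribution~\cite{Botet}. Font-Clos
and Moloney~\cite{FCM} explained this by approximating the contour of the
cluster with a Brownian excursion. By adding a drift, they obtained a family of
distributions running from Gaussian through KS to exponential. Corral
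\emph{et al.}~\cite{Corral} extended the calculation to non-percolating
clusters for geometric offspring, where the contour is exactly a random walk.

In the theory of branching processes, the same observable is the total progeny
conditioned on survival. Pakes~\cite{Pakes} proved limit theorems for it at a
fixed offspring law. Karpenko and Nagaev~\cite{KN} let the offspring mean tend
to one, conditioning on the time of extinction. Error bounds are known for a
simpler observable, the population of the last generation, for which Pek\"oz
and R\"ollin~\cite{PR} obtained $O(\ln L/L)$ at criticality and related bounds
nearby. For the cluster size, we know of no error bound or local limit theorem
that holds across the transition.

Here we prove both. We construct a corrected excursion that reproduces the
lattice distribution with error $O(1/L)$ in all three phases and in the
crossovers between them. We then deduce the leading error of the uncorrected
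excursion, and in particular the exact rate of convergence to the KS
distribution.

\section{Setting up the problem}

We use the branching description of Ref.~\cite{FCM}. The root is occupied and
has height $1$. Every site, including the root, has $d=z-1\ge2$ forward
neighbors, each occupied with probability $p$. Put
\[
p_c=1/d,\qquad m=dp,\qquad V=1-p_c .
\]
Let $Z_k$ count the sites of the root's cluster at height $k+1$. We study
$S=Z_0+\dots+Z_{L-1}$ conditioned on percolation, $Z_{L-1}>0$. We write
$\mathcal P(s)$ for its probabilities and $\sigma^2$ for its variance.

The corrected excursion has the parameters
\begin{equation}
\eta=\frac{9Vm(1-p)\,(m-1)}{(1+2m-2p-mp)^2},\qquad
\gamma=\frac{z}{3(z-2)},\qquad
L_1=L+\gamma\ln(1+\xi),\qquad L_2=L,
\label{E:param}
\end{equation}
where $\xi=\min(L,1/|\eta|)$. The scaling variable is $\beta=\eta L$. The
first path and the return path have independent durations $T_1$ and $T_2$, with
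Laplace transforms
\begin{equation}
j_1(\lambda)=\frac{\rho\sinh(\eta L_1/2)}{\eta\sinh(\rho L_1/2)},\qquad
j_2(\lambda)=\frac{\rho\,e^{-\eta L_2/2}}
{\rho\cosh(\rho L_2/2)-\eta\sinh(\rho L_2/2)},
\label{E:j}
\end{equation}
where $\rho^2=\eta^2+2V\lambda$. The functions $1/j_i$ are entire of order
$1/2$, and their zeros are minus the eigenvalues of a Sturm-Liouville problem.
Hence $j=j_1j_2=\prod_{n\ge0}(1+\lambda\tau_n)^{-1}$, so that
$T_1+T_2=\sum_n\tau_nE_n$ with independent unit exponentials
$E_n$~\cite{Kent}. We reserve $\tau_0$ for the longest relaxation time of
$T_2$.

For $p>p_c$, let $q$ be the extinction probability and
$W_\infty=\lim Z_k/m^k$. Almost surely, this limit is positive exactly on
survival~\cite{AN}. The Kesten-Stigum variable $W$ is $(1-q)W_\infty$
conditioned to be positive, and it has mean one. Taking $W$ independent of the
$E_n$, define
\begin{equation}
T=\sum_{n\ge1}\tau_nE_n+\tau_0\times
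\begin{cases}E_0,&\beta\le2,\\ W,&\beta>2.\end{cases}
\label{E:T}
\end{equation}
As in Ref.~\cite{FCM}, we compare standardized distributions. Thus let
$\tilde S=a+bT$, with $b>0$, have the mean and variance of $S$, and let $g$ be
its density.

\begin{theorem}\label{T:main}
Fix $z\ge3$ and $0<p_0<1/2$. There is a constant $C$ such that, for all
$L\ge2$ and all $p\in[p_0,1-p_0]$,
\begin{equation}
\sup_{s\in\mathbb Z}\big|\Prob[S\le s]-\Prob[\tilde S\le s+\tfrac12]\big|
\le\frac CL .
\label{E:main}
\end{equation}
For each $\beta_0$ there is also a constant $C'$ such that, if in addition
$\beta\le\beta_0$,
\begin{equation}
\sup_{s\in\mathbb Z}|\mathcal P(s)-g(s)|\le\frac{C'}{\sigma L}.
\label{E:local}
\end{equation}
\end{theorem}

In the proof we may take $L$ large. Constants $C,c>0$, and those implied by
$O$ and $\asymp$, do not depend on $p$, $L$ or $\lambda$. The symbol ``const''
means independent of $\lambda$. We write $\kappa_n$ for cumulants and
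$h[x,y]=(h(x)-h(y))/(x-y)$ for divided differences. Removable singularities are
filled in by continuity.

\section{Mapping to a Riccati flow}

Let $f(x)=(1-p+px)^d$ and $F=e^{-\lambda}f$, and consider the iterates
$G_k=F^k(1)$ and $H_k=F^{k-1}(0)$. Splitting the tree at the root shows that
$G_k$ is the unconditioned mean of $e^{-\lambda(Z_0+\dots+Z_{k-1})}$, and that
$H_k$ is the part of this mean coming from $Z_{k-1}=0$. The Laplace transform
of $S$ is therefore
\begin{equation}
\varphi(\lambda)=\frac{G_L-H_L}{P_L},\qquad
P_L=\Prob[Z_{L-1}>0]\ge\frac cL\min(1,m)^L .
\label{E:phi}
\end{equation}
The inequality follows from
$P_L\ge\langle Z_{L-1}\rangle^2/\langle Z_{L-1}^2\rangle$. The mean and
variance of $S$, which fix $a$ and $b$, are obtained exactly by differentiating
this recursion at $\lambda=0$.

Let $f_c$ be $f$ at $p_c$, and put $X=X_px$ with $X_p=(d-1)p/(1-p)$. Then
$f(x)$ is a constant multiple of $f_c(X)$. Define $u$, with the sign of $X-1$,
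by
\[
u^2=2V\ln\frac{f_c(X)}X=V^2\ln^2X\,\Big[1+\frac{1-2p_c}3\ln X+\cdots\Big].
\]
This is an analytic coordinate near $X=1$, and
\[
U(u):=V\ln X(u)=u-\frac{d-2}{6(d-1)}u^2+O(u^3).
\]

Let $\epsilon$ be the value of $u$ at $x=1$. Both $\epsilon$ and $\eta$ have
the sign of $m-1$ and equal $m-1+O((m-1)^2)$. Thus $\nu=\eta/\epsilon$
satisfies $\nu\asymp1$ and $\nu=1+O(\epsilon)$. Replacing $(\eta,L_i)$ by
$(\epsilon,\ell_i)$ in Eq.~\eqref{E:j}, where $\ell_i=\nu L_i$, only multiplies
$T$ by a constant. We make this replacement from now on, so that
\[
\rho=\sqrt{\epsilon^2+2V\lambda},\qquad \operatorname{Re}\rho\ge0,\qquad
\beta=\epsilon\ell_2 .
\]

Since $f(1)=1$, the map $F$ reads $X\mapsto e^{-\rho^2/2V}f_c(X)$. The image
$u'$ of $u$ therefore obeys $U(u')=U(u)+\frac12(u^2-\rho^2)$, or
\begin{equation}
u'=u+\tfrac12(u^2-\rho^2)Q,\qquad
Q=\frac1{U[u,u']}=1+\frac{d-2}{3(d-1)}u+O(|u|^2+|\rho|^2).
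\label{E:map}
\end{equation}
Compare this with the Riccati equation $\dot u=\frac12(u^2-\rho^2)$. Its flow
consists of M\"obius maps, and in time $t$ it multiplies
\[
Y=\frac{\rho-u}{\rho+u}
\]
by $e^{\rho t}$. For small $u$ and $\rho$, one generation is \emph{exactly}
this flow, run for the complex time
\begin{equation}
\Theta(u)=\int_u^{u'}\frac{2\,dx}{x^2-\rho^2}
=\int_0^1\frac{Q\,dx}{[1+\frac x2(u+\rho)Q][1+\frac x2(u-\rho)Q]}
=1-\frac\gamma2u+O(|u|^2+|\rho|^2).
\label{E:Theta}
\end{equation}
Here $\gamma=1-2(d-2)/3(d-1)$ agrees with Eq.~\eqref{E:param}. The function
$\Theta$ is analytic in $(u,\rho^2)$, and
$(u'\mp\rho)/(u\mp\rho)=1+\frac12(u\pm\rho)Q$. Hence, for either sign,
\begin{equation}
\Theta(u)=\Theta(\mp\rho)-\gamma\ln\frac{u'\mp\rho}{u\mp\rho}
+O\big(|u\pm\rho|\,(|u|+|\rho|)\big).
\label{E:clock}
\end{equation}
The logarithm telescopes along an orbit, which lets us add up the time elapsed
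over $L$ generations.

\section{Brownian excursion with effective lengths}

The two paths correspond to two solutions of the Riccati equation. With
\[
A(t)=\frac{\sinh(\rho t/2)}\rho,\qquad B(t)=\cosh(\rho t/2)-\epsilon A(t),
\]
they are $\Xi_1=-2A'/A$, which starts from $-\infty$, and $\Xi_2=-2B'/B$, which
starts from $\epsilon$. Note that $j=\const/[A(\ell_1)B(\ell_2)]$.

\subsection{Relaxation times}

The zeros of $A(\ell_1)$ are at $\rho=2\pi in/\ell_1$. Those of $B(\ell_2)$ are
at $\rho=2i\vartheta/\ell_2$, where $\vartheta\cot\vartheta=\beta/2$. This
equation has one root in each interval $(n\pi,(n+1)\pi)$ with $n\ge1$, and one
further root, which gives $\tau_0$. For $\beta\le2$ that root lies in
$[0,\pi)$, and it is bounded away from zero if $\beta\le1$. For $\beta>2$ it is
imaginary. In that case $r=\rho\ell_2>0$ solves
$\beta-r=(\beta+r)e^{-r}=2r/(e^r-1)$, so $\beta-r=O(\beta e^{-\beta})$. Using
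$2V/\tau_n=\epsilon^2-\rho^2$, and listing the remaining times in decreasing
order, we find
\begin{equation}
\begin{gathered}
1/\tau_n\asymp\epsilon^2+n^2/L^2\quad(n\ge1),\qquad
\tau_0\asymp\xi^2\quad(\beta\le2),\\
\tau_0=\frac V{2\epsilon^2}\exp[\beta+O(\beta e^{-\beta})]\quad(\beta>2).
\end{gathered}
\label{E:tau}
\end{equation}

Let $J$ be the Laplace transform of $T$, and put
$R=\max(|\epsilon|,|\lambda|^{1/2},1/L)$. Then
\begin{equation}
\sum_{n\ge1}\min(1,|\lambda|\tau_n)\le\frac{CL|\lambda|}R,\qquad
|J(i\omega)|\le\prod_{n\ge1}|1+i\omega\tau_n|^{-1}\le e^{-cL\omega^2/R^3}.
\label{E:sums}
\end{equation}
The first bound follows by comparison with an integral, and the second by
keeping the factors with $n\le RL$. For $\beta\le2$, the term $n=0$ may be
included in the sum, and $\kappa_n(T)\asymp L\xi^{2n-1}$ for each fixed $n$.

We shall need $\lambda$ on the imaginary axis and in the disk
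$\mathbb D=\{|\lambda|\tau_0\le c_0\}$, on which $R\asymp1/\xi$. Call the
parameters \emph{near-critical} if $|\epsilon|\le R_0$, $\beta\le M\ln L$, and
$\lambda$ either lies in $\mathbb D$ or is imaginary with $|\lambda|\le R_0^2$.
The large constant $M$ is fixed by the last step of the proof, which does not
use the near-critical estimates. We take $c_0$ and $R_0$ small, and then $L$
large.

For near-critical parameters, at least one of the following holds:
\[
\text{(a)}\ \ (|\epsilon|+|\rho|)L\le\tfrac14,\qquad\qquad
\text{(b)}\ \ |\rho|\asymp R\ \text{ and }\ |\arg\rho|\le\pi/4 .
\]
For imaginary $\lambda$ this is immediate. On $\mathbb D$, (a) holds if
$|\epsilon|L\le1/10$, and otherwise $\rho=|\epsilon|(1+O(c_0))$.

\subsection{First path: the orbit of $0$}

\begin{lemma}\label{L:first}
For near-critical parameters, $H_L$ has coordinate $u_H=\Xi_1(\Lambda_1)$,
where
\[
\Lambda_1=L\Theta(-\rho)+\gamma\ln(1/R)+O(1).
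\]
Moreover, $|\Xi_1(t)+\rho|\le Ce^{-cR|t|}/|t|$ for $|\arg t|\le\pi/8$ and
$0<|t|\le2L$.
\end{lemma}

\emph{Proof.} We have $\Xi_1+\rho=-2\rho/(e^{\rho t}-1)$ and
$\rho-\Xi_1=2\rho/(1-e^{-\rho t})$. In the stated sector, either
$|\rho t|\le1/2$ or $|\arg\rho t|\le3\pi/8$. This gives the last assertion. It
also gives $\ln(\rho-\Xi_1)=\ln(|\rho|+1/|t|)+O(1)$ for a continuous branch of
the logarithm.

When $\rho=0$, the orbit of $X=0$ increases to $1$. Fix a large $k_0$. By
continuity, for small $R_0$ the coordinate of $H_{k_0}$ is $\Xi_1(t_{k_0})$,
with $t_{k_0}$ within distance $1$ of a large positive constant. Thereafter
$u_k=\Xi_1(t_k)$, where $t_{k+1}=t_k+\Theta(u_k)$. As long as the $u_k$ are
small, $|\Theta-1|\le1/4$, so $t_k$ stays in the sector and its real part grows
by at least $3/4$ per step. In turn, $|u_k|\le|\rho|+C/|t_k|$ stays small, which
closes the induction.

Now sum Eq.~\eqref{E:clock} with the upper signs. The logarithms add up to
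$\gamma\ln(1/R)+O(1)$. The errors add up to at most
$C\sum_ke^{-cRk}(R+1/k)/k=O(1)$. \hfill$\square$

\subsection{Return path: the orbit of $1$}

Along the second solution,
\[
\Xi_2+\rho=\frac{2\rho}{1+Y(t)},\qquad
Y(t)=\frac{\rho-\epsilon}{\rho+\epsilon}\,e^{\rho t}.
\]
We must show that this spiral stays away from $-1$.

\begin{lemma}\label{L:return}
Fix a large $K$, and then take $R_0$ small and $L$ large. For near-critical
parameters, $0\le k\le L$ and $|t-k|\le KRk$, we have $|\Xi_2(t)|\le C_1R$,
with $C_1$ independent of $K$. The coordinate of $G_k$ is $\Xi_2(t_k)$ for some
$t_k$ in this range. Write $\Lambda_2=t_L$ and $u_G=\Xi_2(\Lambda_2)$. If
$\beta\le2$ or $|\rho|\ge2\epsilon$, then also
\[
|\Xi_2(t)+\rho|\le CRe^{-cRk},\qquad \Lambda_2=L\Theta(-\rho)+O(1).
\]
\end{lemma}

\emph{Proof.} In case (a), $|B|\ge1/2$ and $|B'|\le CR$. Otherwise it suffices
to prove that $|1+Y|\ge c(1+|Y|)$. We use the fact that
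$\epsilon\beta=O(\ln^2L/L)$ when $\epsilon>0$.

Suppose first that $\lambda\in\mathbb D$. If $\epsilon<0$, then
$|Y(t)|\ge|Y(0)|\ge2$. If $\epsilon>0$, then $|Y(0)|\le Cc_0e^{-\beta}$ and
$|\rho t|\le\beta+O(1)$, so $|Y(t)|\le1/2$.

Next let $\lambda\ne0$ be imaginary. Since $|\rho|\ge|\epsilon|$, we can write
$Y(0)=e^{-x+i\alpha}$ with $|\alpha|\le\pi/2$. For $\epsilon\ne0$, the identity
$\rho/\epsilon=(1+Y(0))/(1-Y(0))$ shows that the line
$\ln Y(0)+\rho\mathbb R$ has slope $\sin\alpha/\sinh x$. It therefore meets the
imaginary axis at a height of modulus
\[
|\alpha+x\sin\alpha/\sinh x|\le\pi/2+1 .
\]
For $\epsilon=0$ it passes through the origin. Its slope is at most $1$ in
modulus, so its distance from the odd multiples of $i\pi$ is at least
$(\pi/2-1)/\sqrt2$.

Replacing $k$ by $t$ moves $\ln Y$ by at most $KR|\rho|k$. This is small if
$|\rho|k\le10$. It is also small if $|\rho|<2\epsilon$, being then
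$O(K\epsilon\beta)$. In the remaining case $|Y(0)|\ge1/3$ and $|\rho|k>10$, so
$|Y(t)|\ge2$. This proves the first assertion.

The assertion about $t_k$ follows by induction, since $|u|\le C_1R$ implies
$|\Theta(u)-1|\le KR$. The exponential bound is trivial if $RL=O(1)$.
Otherwise its hypotheses give $|\rho|\ge2\epsilon$, hence $|Y(0)|\ge1/3$ and
$|1+Y|\ge ce^{cRk}$. Finally,
$\sum_k|\Theta(u_k)-\Theta(-\rho)|\le C\sum_kRe^{-cRk}=O(1)$.
\hfill$\square$

\subsection{Entire excursion}

The addition formulas give $2[A'(t)B(t')-A(t)B'(t')]=B(t'-t)$. For
near-critical parameters, Eq.~\eqref{E:phi} thus takes the exact form
\begin{equation}
\varphi(\lambda)=\const\times X[u_G,u_H]\,
\frac{B(\Lambda_2-\Lambda_1)}{A(\Lambda_1)B(\Lambda_2)} .
\label{E:exact}
\end{equation}
The denominator is that of the Brownian excursion, with a separate effective
length for each path. Dividing by $j$, we get
\begin{equation}
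\ln\frac\varphi j=\const
+\frac12\sum_{i=1}^2\int_{\ell_i}^{\Lambda_i}\Xi_i\,dt
+\ln B(\Lambda_2-\Lambda_1)+\ln X[u_G,u_H].
\label{E:ratio}
\end{equation}
Put $d_i=\Lambda_i-\ell_i$. The two lemmas give
\begin{equation}
d_1=L[\Theta(-\rho)-\nu]-\gamma\ln(R\xi)+O(1),\qquad d_1,d_2=O(RL).
\label{E:d}
\end{equation}
The logarithm in $L_1$ was chosen to make the last bound hold.

High frequencies are handled directly. Fix $\omega_0>0$ and let
$\lambda=i\omega$ with $\omega_0\le\omega\le\pi$. For $k\ge3$, both $G_k$ and
$H_k$ are polynomials in $e^{-\lambda}$ with nonnegative coefficients of sum at
most one. Their linear and quadratic coefficients are bounded below. Hence
$|G_k|,|H_k|\le1-c$ and $|F[G_k,H_k]|\le f'(1-c)\le m(1-c')$. Multiplying these
divided differences and using Eq.~\eqref{E:phi}, we obtain
\begin{equation}
|\varphi(i\omega)|\le Ce^{-cL}\qquad
(\omega_0\le\omega\le\pi,\ \ \beta\le M\ln L).
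\label{E:high}
\end{equation}

To return to distributions, let $\psi(\lambda)=e^{-a\lambda}J(b\lambda)$ be the
transform of $\tilde S$. Fourier inversion on the integers gives
\[
\Prob[S\le s]=\frac12+\frac1\pi\int_0^\pi
\operatorname{Im}\big[e^{i\omega(s+1/2)}\varphi(i\omega)\big]
\frac{d\omega}{2\sin(\omega/2)} .
\]
The same formula with $\psi$, the kernel $1/\omega$ and the range $(0,\infty)$
gives $\Prob[\tilde S\le s+\frac12]$. The two kernels differ by $O(\omega)$.
With the usual inversion formulas for $\mathcal P$ and $g$, the left sides of
Eqs.~\eqref{E:main} and \eqref{E:local} are therefore at most constant
multiples of
\begin{equation}
\int_0^\pi|\varphi-\psi|\frac{d\omega}\omega
+\int_0^\infty|\psi|\min(\omega,1)\,d\omega
\qquad\text{and}\qquad
\int_0^\pi|\varphi-\psi|\,d\omega+\int_\pi^\infty|\psi|\,d\omega,
\label{E:inv}
\end{equation}
respectively, with the transforms evaluated at $i\omega$.

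\subsection{Critical and subcritical case}

Let $\beta\le2$, so that $J=j$, and start with near-critical parameters. By the
two lemmas, the $i$th integral in Eq.~\eqref{E:ratio} equals $-\rho d_i$, up to
$O(R^2Le^{-cRL})=O(1/L)$. Since $\Lambda_1-\Lambda_2=\gamma\ln(1/R)+O(1)$, the
next term equals $\frac12\epsilon\gamma\ln(1/R)+O(R)$. The last term is
$\const+O(R)$.

The multiplier of $F$ at the fixed point $u=-\rho$ is $e^{-\Gamma(\lambda)}$,
where $\Gamma=\rho\Theta(-\rho)$. Put $D=\Gamma-\nu\rho=O(R^2)$. Fixing the
constant at $\lambda=0$, we find
\begin{equation}
\ln\frac\varphi j=-L[D(\lambda)-D(0)]+O\big(R+R|\ln R\xi|\big)=O(R^2L).
\label{E:sub}
\end{equation}
For every $\beta<-2$, Eq.~\eqref{E:j} also gives directly
\begin{equation}
\ln j=-L\nu(\rho-|\epsilon|)+O(1)\qquad\text{on }\mathbb D .
\label{E:jsub}
\end{equation}

After decreasing $c_0$, Eq.~\eqref{E:sub} holds on $\mathbb D$ for
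$\epsilon<-R_0$ as well. Indeed, for small $\lambda$ the map $F$ is then a
uniform contraction of a disk slightly larger than the unit disk. The factors
$F[G_k,H_k]$ stay close to their positive values at $\lambda=0$, and they
converge geometrically to the multiplier $e^{-\Gamma}$. So
$\ln\varphi=-L[\Gamma(\lambda)-\Gamma(0)]+O(1)$. This suffices, because
$R\asymp\xi\asymp1$ in that range.

\emph{Cumulants.} Apply Cauchy's estimates on $\mathbb D$, whose radius is of
order $\xi^{-2}$. For $|\beta|\le2$, Eq.~\eqref{E:sub} gives
\begin{equation}
\kappa_n(S)/\kappa_n(T)=1+O(1/L).
\label{E:cumcrit}
\end{equation}
For $\beta<-2$, both $\rho$ and $\Gamma$ are analytic on $\mathbb D$. Set
$k_n=(-1)^{n-1}\Gamma^{(n)}(0)$ and
$\tilde k_n=(-1)^{n-1}\nu\rho^{(n)}(0)\asymp\xi^{2n-1}$. Then
\[
\kappa_n(S)-\kappa_n(T)=L(k_n-\tilde k_n)+O(\xi^{2n-1}),\qquad
k_n-\tilde k_n=O(\xi^{2n-2}),\qquad
\kappa_n(T)=L\tilde k_n+O(\xi^{2n}).
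\]
Together, these imply
\begin{equation}
\kappa_n(S)/\kappa_n(T)=k_n/\tilde k_n+O(1/L)=1+O(1/\xi).
\label{E:cumsub}
\end{equation}

The $k_n$ can be computed exactly. At the attracting fixed point,
$\lambda=\ln[f_c(X)/X]+\const$, and the multiplier is
$\mu=e^{-\Gamma}=Xf_c'(X)/f_c(X)$. The derivatives of $\lambda$ and $\ln\mu$
with respect to $\ln X$ are $\mu-1$ and $1-\mu/d$. Hence
$\Gamma'=(1-\mu/d)/(1-\mu)$ and $\mu'=-\mu\Gamma'$, with $\mu(0)=m$. It follows
that
\[
k_2=\frac{Vm(1-p)}{(1-m)^3},\qquad k_3=k_2\,\frac{1+2m-2p-mp}{(1-m)^2}.
\]
The drift in Eq.~\eqref{E:param} was chosen so that
$k_3^2/k_2^3=9/|\eta|=\tilde k_3^2/\tilde k_2^3$. For all $\beta\le2$, the
skewnesses of $S$ and $T$ thus have ratio $1+O(1/L)$. From
Eqs.~\eqref{E:cumcrit} and \eqref{E:cumsub} we conclude that $b\asymp1$ and
\[
b=1+O(1/\xi),\qquad a=O(L),\qquad \sigma^2\asymp L\xi^3,\qquad
\kappa_3(S)-\kappa_3(\tilde S)=O(\xi^5).
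\]
By the first bound in Eq.~\eqref{E:sums}, $\ln(\psi/j)=O(R^2L)$. After
shrinking $\mathbb D$, we therefore have $\ln(\varphi/\psi)=O(R^2L)$ wherever
Eq.~\eqref{E:sub} holds.

\emph{Inversion.} On $\mathbb D$, the function $\ln(\varphi/\psi)$ is
$O(L/\xi^2)$, and its Taylor series starts with a cubic term whose coefficient
is $O(\xi^5)$. For $|\lambda|\le c_1\xi^{-2}$ and $x=\sigma|\lambda|$, we thus
have
\[
|\ln(\varphi/\psi)|\le C(\xi^5|\lambda|^3+L\xi^6|\lambda|^4)
\le C\min\big\{(x^3+x^4)/L,\ c_1x^2\big\}.
\]
On the imaginary axis in this range, Eq.~\eqref{E:sums} gives
$|\psi|\le e^{-cx^2}$. Choosing $c_1$ small, we get
\begin{equation}
|\varphi-\psi|\le CL^{-1}(x^3+x^4)e^{-cx^2},\qquad
0\le\omega\le c_1\xi^{-2}.
\label{E:low}
\end{equation}

Now choose $\omega_0$ small. If $c_1\xi^{-2}\le\omega\le\omega_0$, the
parameters are near-critical and $R\asymp\sqrt\omega$. Then
$|\psi|\le e^{-cL\sqrt\omega}$ and $\ln(\varphi/\psi)=O(L\omega)$, so
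\begin{equation}
|\varphi-\psi|\le CL\omega\,e^{-cL\sqrt\omega}.
\label{E:mid}
\end{equation}
Frequencies above $\omega_0$ contribute $O(e^{-cL})$, by Eqs.~\eqref{E:sums}
and \eqref{E:high}. Since $\sigma\le CL^2$, each of the bounds \eqref{E:low}
and \eqref{E:mid} integrates to $O(1/L)$ against both $d\omega/\omega$ and
$\sigma\,d\omega$. Finally,
$\int\omega|\psi|\,d\omega\le C(\sigma^{-2}+L^{-4})\le C/L$. By
Eq.~\eqref{E:inv}, Theorem~\ref{T:main} holds for $\beta\le2$.

\subsection{Supercritical case}

We first collect some facts about $W$, uniformly for $p_c<p\le1-p_0$. Expanding
$f(q)=q$ gives $1-q\sim2(m-1)/f''(1)$ as $p\to p_c$, and
$1-q\asymp1-f'(q)\asymp\ln m\asymp\epsilon$. Because $f$ is a polynomial,
$w(y)=\langle e^{-yW}\rangle$ is entire~\cite{Harris48}. It satisfies
\begin{equation}
w(my)=\tilde f(w(y)),\qquad \tilde f(x)=\frac{f(q+(1-q)x)-q}{1-q}.
\label{E:W}
\end{equation}
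Differentiation gives
\[
\langle W^2\rangle=\frac{(1-q)f''(1)}{m(m-1)},\qquad
\langle W^3\rangle=\frac{(1-q)^2f'''(1)+3(1-q)f''(1)\langle W^2\rangle}
{m(m^2-1)} .
\]
So $\langle W^3\rangle\le C$. The variance of $W$ is positive and continuous in
$p$, and it tends to $1$ at $p_c$. It is therefore bounded below.

Consequently $|w(iy)|\le1-c$ on an interval $[y_0,dy_0]$, with $y_0>0$ small
and fixed. The generating function $\tilde f$ has $\tilde f(0)=0$ and
$\tilde f'(0)=f'(q)$, so
$|\tilde f(x)|\le|x|[1-(1-f'(q))(1-|x|)]$ for $|x|\le1$. Each application of
Eq.~\eqref{E:W} thus gains a factor $m^{-c}$, and $|w(iy)|\le C|y|^{-c}$.
Esseen's inequality~\cite{Petrov} bounds the probability of an interval $I$ by
$C|I|\int_0^{1/|I|}|w(iy)|\,dy$. Hence
\begin{equation}
\Prob[W\in I]\le C|I|^{c}.
\label{E:holder}
\end{equation}

\begin{lemma}\label{L:W}
Let $y$ be imaginary, or let $|y|\le1/2$. Put $\mathcal L=\ln(2+|y|)$. If
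$\epsilon\mathcal L$ is small enough, then
\[
\ln[(1+y)w(y)]=-\frac{\gamma\epsilon y}{1+y}\ln(1+y)
+O(\epsilon^2\mathcal L^2).
\]
\end{lemma}

\emph{Proof.} Take $\lambda=0$, so that $\rho=\epsilon$. The fixed points $1$
and $q$ have coordinates $\epsilon$ and $-\epsilon$, and
$m=e^{\epsilon\Theta(\epsilon)}$. The points $q+(1-q)w(ym^k)$, $k\le0$, form an
orbit of $f$ issuing from $1$. Denote their coordinates by $u_k$ and $Y_k$. By
symmetry and analyticity, there is a real $\chi$ such that
\begin{equation}
\ln X[u,v]=\ln X'(0)+\chi(u+v)+O(|u|^2+|v|^2).
\label{E:chi}
\end{equation}
As long as $u_k=O(\epsilon)$, we therefore have
\begin{equation}
\frac1{w(ym^k)}-1=Y_k\frac{X[\epsilon,u_k]}{X[u_k,-\epsilon]}
=Y_k\,e^{2\chi\epsilon+O(\epsilon^2)}.
\label{E:wY}
\end{equation}
The left side is asymptotic to $ym^k$ as $k\to-\infty$.

Suppose that $|Y_n/(ym^n)-1|\le1/4$ for all $n<k$, as is true for very negative
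$k$. Then $|u_n-\epsilon|\le C\epsilon\min(1,|y|m^n)$, and these terms sum to
$O(\mathcal L)$. We have $Y_{n+1}=Y_ne^{\epsilon\Theta(u_n)}$, so summing
Eq.~\eqref{E:clock} with the lower signs gives
\[
\ln\frac{Y_k}{ym^k}=-2\chi\epsilon+\gamma\epsilon\ln(1+Y_k)
+O(\epsilon^2\mathcal L)=O(\epsilon\mathcal L).
\]
This closes the induction. At $k=0$, Eq.~\eqref{E:wY} becomes
$1/w(y)=1+y\exp[\gamma\epsilon\ln(1+y)+O(\epsilon^2\mathcal L)]$. Expanding the
exponential proves the lemma. \hfill$\square$

\emph{The range $2<\beta\le M\ln L$.} Put $R_1=\ln^2L/L$. For
$R_1^2\le\omega\le R_0^2$ we have $|\rho|\ge2\epsilon$, and
Lemmas~\ref{L:first} and \ref{L:return} give
$|\varphi|\le CL|u_G-u_H|\le CLe^{-c\ln^2L}$. Once we know that $b\asymp1$,
Eqs.~\eqref{E:sums} and \eqref{E:high} show that all frequencies above $R_1^2$
contribute less than any power of $1/L$. We therefore assume $R\le R_1$, and
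define
\[
y=\lambda\tau_0,\qquad
\delta=L|\rho-\epsilon|+\beta e^{-\beta}+L^{-3/4},\qquad
\mathcal E=R^2L\,\delta .
\]
The error $\mathcal E$ is small. It is also at least $L^{-7/4}$, so it absorbs
every term of size $L^{-2}\ln^CL$.

In Eq.~\eqref{E:ratio}, $\dot\Xi_i=O(R^2)$ on the paths of integration, and
$\ln B(\Lambda_2-\Lambda_1)=\const+\frac12\epsilon(d_1-d_2)+O(\mathcal E)$.
With Eq.~\eqref{E:chi}, this gives
\begin{equation}
\ln\frac\varphi j=\const+\Big(\frac{d_1}2+\chi\Big)(u_H+\epsilon)
+\Big(\frac{d_2}2+\chi\Big)(u_G-\epsilon)+O(\mathcal E).
\label{E:sup1}
\end{equation}
Let $d_*=L(1-\nu-\gamma\epsilon/2)$ and $\theta=d_*+2\chi$. Both are real and
$O(\beta)$. We claim that
\begin{equation}
\ln\frac\varphi j=-\frac{\epsilon y}{1+y}\big[\theta+\gamma\ln(1+y)\big]
+O(\mathcal E).
\label{E:sup2}
\end{equation}

The nonconstant main terms in both equations are $O(R^2L)$, so it is enough to
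compare them when $\delta$ is below a small constant. In that case
$\rho\Lambda_i=\beta+O(\delta)$, and Eq.~\eqref{E:tau} yields
\[
Y(\Lambda_2)=\frac{2V\lambda\,e^{\rho\Lambda_2}}{(\rho+\epsilon)^2}
=y\,(1+O(\delta)),\qquad
u_G-\epsilon=-\frac{2\epsilon y}{1+y}+O(R\delta),\qquad
u_H+\epsilon=O(R\delta).
\]
Summing Eq.~\eqref{E:clock} with the lower signs along the orbit of $1$ gives
\[
d_2=L[\Theta(\rho)-\nu]+\gamma\ln\frac{1+Y(\Lambda_2)}{1+Y(0)}+O(R^2L)
=d_*+\gamma\ln(1+y)+O(\delta).
\]
The logarithms are principal, because along the orbit $Y$ either has modulus at
most $1/2$ or has argument close to $\pm\pi/2$. Substituting into
Eq.~\eqref{E:sup1} proves Eq.~\eqref{E:sup2} up to a constant. Setting
$\lambda=0$, where $\mathcal E$ is smallest, shows that this constant is also
$O(\mathcal E)$.

By Eq.~\eqref{E:T}, $J=j\,(1+y)w(y)$. Lemma~\ref{L:W} shows that the extra
factor supplies precisely the logarithmic term of Eq.~\eqref{E:sup2}. The other
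term is a change of scale. Indeed, for real $h=O(\epsilon\beta)$,
\begin{equation}
\ln\frac{J((1+h)\lambda)}{J(\lambda)}=-\frac{hy}{1+y}+O(\mathcal E).
\label{E:scale}
\end{equation}
Here we used Lemma~\ref{L:W} for the slowest mode. By Eq.~\eqref{E:sums}, the
other modes contribute
$O(|h|L|\lambda|/R)=O(\epsilon\beta L|\rho-\epsilon|)=O(\mathcal E)$. Hence
$\varphi(\lambda)=J((1+\epsilon\theta)\lambda)\,e^{O(\mathcal E)}$.

Let $\mathcal E_0=\epsilon\beta(\beta e^{-\beta}+L^{-3/4})$. Since
$L|\rho-\epsilon|\le C\beta e^{-\beta}|y|$, we have
\[
c\,\mathcal E_0\le\mathcal E\le C(R/\epsilon)^2\,\mathcal E_0\,(1+|y|).
\]
Also $\kappa_1(T)\asymp\tau_0$ and $\kappa_2(T)\asymp\tau_0^2$. Cauchy's
estimates on $\mathbb D$ therefore give $b=1+\epsilon\theta+O(\mathcal E_0)$
and $a=O(\tau_0\mathcal E_0)$. By Eq.~\eqref{E:scale},
$\ln[\varphi(\lambda)/J(b\lambda)]=O(\mathcal E)$. On $\mathbb D$, Schwarz's
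lemma improves this to $O(\mathcal E_0|y|)$.

For imaginary $\lambda$ we have $|e^{-a\lambda}-1|\le C\mathcal E_0|y|$, and
Lemma~\ref{L:W} gives $|w(by)|\le C/(1+|y|)$. Combining these with
Eq.~\eqref{E:sums}, we arrive at
\begin{equation}
|\varphi-\psi|\le C\mathcal E_0\Big(\frac R\epsilon\Big)^2
\frac{\omega\tau_0}{1+\omega\tau_0}\,e^{-cL\omega^2/R^3},\qquad
0\le\omega\le R_1^2 .
\label{E:supfinal}
\end{equation}
Integrate this against $d\omega/\omega$. The range $\omega\le\epsilon^2$
contributes $O(\beta\mathcal E_0)$. Beyond it, the exponential is at most
$e^{-c\sqrt\omega/\epsilon}$, and the contribution is $O(\mathcal E_0)$. Now
\[
\beta\mathcal E_0\asymp L^{-1}(\beta^4e^{-\beta}+\beta^3L^{-3/4})=O(1/L),
\]
and $\int_0^{R_1^2}\omega\,d\omega=O(1/L)$. This proves Eq.~\eqref{E:main} in
the present range. If $\beta\le\beta_0$, integrating Eq.~\eqref{E:supfinal}
against $d\omega$ gives $O(L^{-3})$, while $\sigma\asymp L^2$. This proves
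Eq.~\eqref{E:local}.

\emph{The range $\beta>M\ln L$.} Before conditioning,
$\|Z_k-m^kW_\infty\|_2^2=m^k\operatorname{Var}W_\infty\le CLm^k$. With
$\Sigma=\sum_{k<L}m^k$, it follows that
$\|\sum_{k<L}Z_k/\Sigma-W_\infty\|_2\le CL^{3/2}m^{-L/2}$. Percolation has
probability at least $1-q\ge c/L$. Percolation followed by extinction has
probability $q-f^{L-1}(0)\le f'(q)^{L-1}$.

Given percolation, realize $W$ as $(1-q)W_\infty$ on survival and as an
independent copy otherwise. Then $(1-q)S/\Sigma$ is within
$\zeta=CL^Ce^{-c\beta}$ of $W$ in root mean square. By Eq.~\eqref{E:tau}, the
same is true of $T/\tau_0$. Since the variance of $W$ is bounded above and
below, standardizing the variables and shifting $S$ by $1/2$ keep these
distances $O(\zeta)$.

By Chebyshev's inequality, a discrepancy larger than $\sqrt\zeta$ has
probability $O(\zeta)$. Equation~\eqref{E:holder} then bounds the left side of
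Eq.~\eqref{E:main} by $C\zeta^{c}$. None of these constants depends on $M$, so
a sufficiently large $M$ makes the bound $O(1/L)$. This completes the proof of
Theorem~\ref{T:main}. \hfill$\square$

\subsection{Error of the uncorrected excursion}

The standardized solution of Ref.~\cite{FCM} corresponds to taking $m-1$ in
place of $\eta$, $L_1=L$, and $E_0$ in place of $W$. Let $\Delta$ be the left
side of Eq.~\eqref{E:main} for that choice. By Theorem~\ref{T:main}, we can
find $\Delta$ up to $O(1/L)$ by comparing the two excursions with each other.

At $p=p_c$, put $h=\gamma\ln(1+L)/L$. Then $T$ is proportional to
$(1+h)^2T_1^0+T_2^0$, where the $T_i^0$ are the durations for unit length. The
standardized characteristic function and its first two derivatives in $h$ decay
like $e^{-c\sqrt\omega}$, and these derivatives vanish at $\omega=0$. The
standardized distribution function is thus $\Phi_{\rm KS}+h\Phi_1+O(h^2)$
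uniformly, where $\Phi_1$ is bounded, Lipschitz and independent of $z$.

The relaxation times of $T_1^0$ and of $T_1^0+T_2^0$ are $V/(2\pi^2k^2)$ and
$2V/(\pi^2k^2)$, with $k\ge1$. The first path therefore carries a fraction
$4^{-n}$ of the $n$th cumulant. By Eq.~\eqref{E:cumcrit}, up to $O(1/L)$,
\begin{equation}
\frac{\kappa_3(S)}{\sigma^3}=\frac{4\sqrt{10}}7\Big(1-\frac{9h}{32}\Big),
\qquad
\frac{\kappa_4(S)}{\sigma^4}=\frac{36}7\Big(1-\frac{15h}{32}\Big).
\end{equation}
The skewness changes at first order in $h$, so $C_*=\sup|\Phi_1|$ is positive.

For fixed $p<p_c$, Eq.~\eqref{E:jsub} shows that the standardized
characteristic function of $T$ is
$\exp[-x^2/2-i\varsigma x^3/6+O(x^4/L)]$ for $|x|\le c\sqrt L$, with skewness
$\varsigma=3/\sqrt{|\eta|L}+O(1/L)$. Larger $x$ are controlled by
Eq.~\eqref{E:sums}. Inversion gives the distribution function
$\Phi(x)+\frac\varsigma6(1-x^2)\Phi'(x)+O(1/L)$, where $\Phi$ is the standard
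Gaussian one. The same holds for the uncorrected excursion, with $1-m$ in place
of $|\eta|$. The leading difference is largest at $x=0$.

For fixed $p>p_c$, the standardized $S$ converges to the standardized $W$,
whereas the uncorrected excursion converges to a standardized exponential. Both
limits are continuous. They differ, because $w$ is entire while the transform
of an exponential has a pole. We have thus shown the following.

\begin{theorem}
Fix $z\ge3$ and $0<p<1$, and let $L\to\infty$. Then
\[
\Delta=\begin{cases}
\dfrac{\big||\eta|^{-1/2}-(1-m)^{-1/2}\big|}{\sqrt{8\pi L}}+O(1/L),&p<p_c,\\[3mm]
C_*\dfrac z{3(z-2)}\,\dfrac{\ln L}L+O(1/L),&p=p_c,\\[3mm]
\Delta_\infty(p,z)+o(1),&p>p_c,
\end{cases}
\]
where $C_*>0$ does not depend on $z$, and $\Delta_\infty(p,z)>0$.
\end{theorem}

The subcritical coefficient vanishes for at most finitely many $p$, since
$\eta/(m-1)$ is a nonconstant rational function of $p$. All three corrections
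disappear when $p\to p_c$ and $L\to\infty$ together: $\eta\sim m-1$,
$L_1\sim L$, and $W$ becomes exponential by Lemma~\ref{L:W}.
Theorem~\ref{T:main} therefore also provides a proof of the crossover found in
Ref.~\cite{FCM}.

Several ingredients of our method have a long history. The logarithmic
correction to the critical survival probability is classical~\cite{Harris63}.
So is the role of $W$ at fixed $p>p_c$~\cite{Harris48,AN}, which is all that
the third line above expresses. The expansion at fixed $p<p_c$ is of the
quasi-power type~\cite{Hwang}. The iteration of tree generating functions near
a double fixed point was analyzed by Flajolet and Odlyzko~\cite{FO}, and our
Riccati time is an approximate Fatou coordinate of the kind used in complex
dynamics~\cite{Shishikura}. The decomposition into two paths, and the form of
Eq.~\eqref{E:j}, come from Ref.~\cite{FCM}. What we add is the exact
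representation \eqref{E:exact}, the corrected excursion of
Eqs.~\eqref{E:param}--\eqref{E:T}, and the estimates that hold uniformly across
the transition.

\section{Conclusion}

Each generation of the Bethe lattice acts as a Riccati flow run for slightly
more or less than unit time. Keeping track of the accumulated time turns the
Brownian description of the percolating cluster into an approximation with
error $O(1/L)$, uniformly through the transition. It also shows that the KS
distribution is approached at the exact rate $\ln L/L$. The logarithm survives
standardization because it lengthens only one of the two paths. We have not
evaluated the constants in Theorem~\ref{T:main}, and we have not treated the
limits $p\to0$ and $p\to1$. It would be interesting to know whether the local
estimate \eqref{E:local} has a counterpart throughout the supercritical phase.

\end{document}
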